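# A classical scaling law for quantum resonances of arbitrary order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the long-time line shape of the quantum resonances of δ-kicked atoms at every rational value of the kicking period. For cosine kicks of strength $k<4$ we prove that each peak has height proportional to the time $t$, width proportional to $t^{-2}$, and a shape given by classical motions in the quasienergy bands. For general analytic kicks the same law holds under a spectral condition, and an explicit example shows that this condition cannot simply be omitted.

The kicked rotor is resonant whenever its period is commensurate with the Talbot time [1]. For a cloud of kicked atoms, the resonances appear as peaks in a scan of the energy against the period. Wimberger, Guarneri and Fishman [2] explained the principal peaks, at periods $\tau=2\pi\ell+\epsilon$, by treating the detuning $\epsilon$ as a Planck constant. A pendulum approximation led them to a scaling law in the variable $t\sqrt{k|\epsilon|}$, which was later confirmed experimentally [3]. Resonances of higher order have been observed as well [4], but to our knowledge no corresponding law has been published for their peaks (see [5] for a recent review).

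There are two difficulties. The first is that a rotor at a resonance of order $q$ is a $q$-component spinor, and the limit $\epsilon\to0$ at fixed $k\epsilon$ no longer gives a single classical system [6]. Branching classical maps have been used instead [7]. Closest to our approach is the Born–Oppenheimer ansatz of Rebuzzini, Guarneri and Artuso [8], in which each band supplies a classical potential. The second difficulty is the average over the cloud. Infinitely many quasimomenta are resonant [9], and for $q>1$ the others pose a quasiperiodic matrix problem with no explicit solution.

In this letter we overcome both. We prove that the band picture becomes exact on the time scale $|\epsilon|^{-1/2}$, even when bands cross. We then prove that the resonant quasimomenta can be summed and that all others are negligible. The resulting law holds at every order for $k<4$, which includes the value $k=0.8\pi$ used in [2]. The second step borrows Avila's observation that the periodicity of traces forces analytic cocycles of slow growth to have nearly constant spectra [10]. It is also related to the quantization of the degree and the renormalization of cocycles in compact groups [11].

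We consider the one-period propagator $e^{-iV(\hat x)}e^{-i\tau\hat p^2/2}$, where $V$ is real analytic and $2\pi$-periodic. The period is $\tau=2\pi r/q+\epsilon$, with $r,q$ coprime positive integers. An atom of initial momentum $p_0$ only visits the momenta $p_0+n$, $n\in\mathbb Z$. Up to a phase, it is a rotor that starts at $N=-i\partial_\theta=0$ and evolves under

$$U=e^{-iV(\theta)}\,g(N)\,e^{-i\xi N-i\epsilon N^2/2},\qquad g(n)=e^{-i\pi rn(n-q)/q}.\tag{1}$$

The quasimomentum enters only through $\xi=\tau p_0+\pi r \pmod{2\pi}$. Let $\Psi_0$ be the initial state, and let $w(\xi)$ be the density of an incoherent ensemble, assumed continuous. We study

$$E(t,\epsilon)=\frac12\int_0^{2\pi}w(\xi)\,M^2\,d\xi,\qquad M=\|NU^t\Psi_0\|.\tag{2}$$

Following [1], we introduce the spinor $\Psi_j(\theta)=q^{-1/2}\psi(\theta+2\pi j/q)$, $j \bmod q$. Translation by $2\pi/q$ acts on it as the cyclic shift $S$, and the initial spinor is the constant $q^{-1/2}(1,\dots,1)$. Since $g$ has period $q$, the operator $g(N)$ becomes a constant unitary circulant matrix $G$. Its entries are Gauss sums of modulus $q^{-1/2}$. With $\mathcal V=\mathrm{diag}\,V(\theta+2\pi j/q)$,

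$$U=A(\theta)\,e^{-i\xi N-i\epsilon N^2/2},\qquad A=e^{-i\mathcal V}G,\qquad A(\theta+2\pi/q)=SA(\theta)S^{-1}.\tag{3}$$

At $\epsilon=0$ we have $U^n=A_n(\theta)e^{-in\xi N}$, where $A_n(\theta)=A(\theta)A(\theta-\xi)\cdots A(\theta-(n-1)\xi)$.

We call $\xi_0=2\pi a/(qb)$, with $a,b$ coprime, *resonant with denominator $b$*. At such a value, and at $\epsilon=0$, $U^b$ is multiplication by $B(\theta)=A_b(\theta)S^{-a}$. Both $B(\theta+2\pi/q)$ and $B(\theta-\xi_0)$ are conjugate to $B(\theta)$. Hence the characteristic polynomial of $B$ has period $2\pi/(qb)$. By analytic perturbation theory for normal matrices [12],

$$B(\theta)=\sum_\nu e^{-ib\,\omega_\nu(\theta)}P_\nu(\theta).\tag{4}$$

The bands $\omega_\nu$ and the orthogonal projectors $P_\nu$ are analytic on the real line, and eigenvalues with different labels meet only at isolated angles. A shift by $2\pi$ permutes the labels, so $P_\nu$ and $\omega_\nu'$ have period $2\pi q!$.

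To each band we attach the weight $\rho_\nu(\theta)=\Psi_0^\dagger P_\nu(\theta)\Psi_0$ and the classical motion

$$\ddot\vartheta=-s\,\omega_\nu'(\vartheta),\qquad \vartheta(0)=\theta,\qquad\dot\vartheta(0)=\eta .\tag{5}$$

Writing $\langle\cdot\rangle$ for the mean over $\theta$, we set

$$K_\nu=-\int_0^1\omega_\nu'(\vartheta(u))\,du,\qquad F_{\xi_0}(\eta,s)=\Big\langle\sum_\nu\rho_\nu K_\nu^2\Big\rangle .\tag{6}$$

We also need the mean speed in momentum space,

$$v(\xi)=\lim_{T\to\infty}\frac{\langle\mathrm{tr}|A_T'|\rangle}{qT}=\inf_T\frac{\langle\mathrm{tr}|A_T'|\rangle}{qT},\tag{7}$$

where the equality follows from subadditivity. A nonresonant $\xi$ is called *regular* if $v(\xi)=0$. A resonant $\xi$ is called *regular* if one gap stays open at all angles. Precisely, we require $B=e^{-iH}$ with $H(\theta)$ Hermitian, continuous and $2\pi$-periodic, and with the eigenvalues of each $H(\theta)$ less than $2\pi$ apart.

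We shall prove four statements.

**(i)** For any $V,r,q$ and any resonant $\xi_0$, let $\xi=\xi_0+\eta/t$ and $\epsilon t^2\to s$. Then the distribution of $N/t$ after $t$ kicks converges to that of $K_\nu$, with $\theta$ uniform and $\nu$ drawn with probability $\rho_\nu(\theta)$. Moreover $M^2/t^2\to F_{\xi_0}(\eta,s)$.

**(ii)** If all points in the support of $w$ are regular, then, uniformly for bounded $s$,

$$\lim_{t\to\infty}\frac{E(t,s/t^2)}{t}=\Phi(s)\equiv\frac12\sum_{\xi_0\ \mathrm{resonant}}w(\xi_0)\int_{-\infty}^{\infty}F_{\xi_0}(\eta,s)\,d\eta .\tag{8}$$

The function $\Phi$ is finite and continuous, and $|s|^{1/2}\Phi(s)$ has finite limits $c_\pm$ as $s\to\pm\infty$.

**(iii)** Every $\xi$ with $v(\xi)<2$ is regular. All $\xi$ are regular if $q=1$. All $\xi$ are also regular for $V=k\cos\theta$ with $0<k<4$, whatever $r$ and $q$. In the latter case $\Phi(0)$ and $c_\pm$ are positive if $w>0$.

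**(iv)** At $r/q=1/3$ there is an analytic $V$ for which $E(t,s/t^2)/t\to\infty$ for every $s$, whenever $w(0)>0$.

Throughout, $|\epsilon|t^2$ stays bounded and $t$ is large. The constants $C,c>0$ may depend on this bound and on $V,r,q,w$, but not on $t,\xi,b$. Constants written $C_q$ depend on $q$ alone. We fix $y_0>0$ such that $V$ is analytic on $|\mathrm{Im}\,z|\le y_0$. Conjugation by $e^{yN}$ replaces $V(\theta)$ by $V(\theta-iy)$, so

$$\|e^{yN}U^n\Psi_0\|\le e^{Cn|y|}\quad(|y|\le y_0),\qquad \|NU^n\Psi\|\le\|N\Psi\|+Cn\|\Psi\|.\tag{9}$$

In particular, momenta larger than a constant times $t$ have exponentially small weight.

We begin with an expansion near a resonant $\xi_0$. Put $\xi=\xi_0+\delta$ with $|\delta|\le1$, and define

$$f(N)=\delta N+\epsilon N^2/2,\qquad J=\delta+\epsilon N,\qquad\sigma=|\delta|+1/t.$$

Let $T\le t$ be a multiple of $b$, and put $B_T=B^{T/b}$. On physical spinors $U^T$ equals

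$$W=\prod_{j=0}^{T-1}\big[A(\theta-j\xi_0)e^{-if(N)}\big]\,S^{-aT/b},$$

with $j$ increasing to the right. This formula defines a unitary $W$ on all spinors of period $2\pi q!$. For a smooth matrix $X(\theta)$ of that period,

$$W^{-1}X\chi(N)W=B_T^{-1}XB_T\big[\chi(N)+\Omega\chi'(N)\big]+\mathcal D(X)J\chi(N)+\mathcal O(\sigma^2),\tag{10}$$

where, with the $A_j$ taken at $\xi_0$,

$$\Omega=-iB_T^{-1}B_T',\qquad \mathcal D(X)=B_T^{-1}\big(TX'+[X,\Gamma]\big)B_T,\qquad\Gamma=\sum_{j=1}^TA_j'A_j^{-1}.$$

Here $\chi(N)$ may be $1$, $J$, or a fixed smooth compactly supported function of $N/t$. If $X=1$, it may also be $f(N)$ or $\sigma N$. The remainder, applied to any $U^n\Psi_0$ with $n\le t$, has norm at most $CT^\gamma\|X\|_{C^\gamma}\sigma^2$ for an absolute constant $\gamma$.

To obtain (10), decompose $X$ and $A$ into harmonics and expand to first order the exact relations

$$e^{if(N)}e^{il\theta}e^{-if(N)}=e^{il\theta}e^{i(lJ+\epsilon l^2/2)},\qquad \chi(N)e^{il\theta}=e^{il\theta}\chi(N+l).$$

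With $X_j=A_j^{-1}XA_j$, conjugation by the $j$th factor of $W$ turns $X_{j-1}\chi$ into

$$X_j\chi+X_j'J\chi-iX_j\,(A^{-1}A')(\theta-(j-1)\xi_0)\,\chi'.$$

To the same order, the later factors act on the two corrections by matrix conjugation only. Summing over $j$ gives the terms in (10). There are $O(T^2)$ Taylor remainders. Each contains a bounded number of derivatives of $X$ and the $A_j$, and $\|A_j^{(i)}\|\le C_iT^i$. Each is of second order in $J$ and $1/t$, and acts on a translate of some $U^n\Psi_0$ with $n\le2t$. On these states (9) gives $\|J^i\Psi\|\le C_i\sigma^i$, which proves the remainder bound.

We can now prove (i). Take $T=b$ and $K=N/t$, and assign the time $u=mb/t$ to $W^m\Psi_0$. Along a subsequence, and weakly in $u$, the Wigner functions converge to a positive matrix measure $\mu_u(d\theta,dK)$ [13]. This means that the expectation of $X(\theta)\chi(K)$ tends to $\int\chi\,\mathrm{tr}(X\mu_u)$. By (9), $\mu_u$ has unit mass and bounded support. The time average of the leading order of (10) gives $B\mu B^{-1}=\mu$. Therefore $\mu$ is block diagonal with respect to the $P_\nu$, except possibly on the finite set $\mathcal C$ of crossing angles.

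If $X$ commutes with $B$, the expectation changes by $O(1/t)$ per step, so it converges uniformly in $u$. With $I=\eta+sK$, Eq. (10) gives

$$\frac d{du}\int\chi\,\mathrm{tr}(X\mu_u)=\frac1b\int\mathrm{tr}\big[\big(X\Omega\,\chi'+\mathcal D(X)\,I\chi\big)\mu_u\big].\tag{11}$$

First take $X=h(\theta)$ scalar, and $\chi=I$ on the support of $\mu$. Then $\int_0^1du\int h'I^2\,\mathrm{tr}\,\mu_u=O(\sup|h|)$. Let $h\to0$ uniformly, while $h'$ stays bounded and tends pointwise to the indicator of $\mathcal C$. By positivity, $I\mu$ vanishes on $\mathcal C$. So $I\mu$ is block diagonal everywhere, including at the crossings.

Next take $X=hP_\nu$. The block-diagonal part of $\mathcal D(X)$ is $bh'P_\nu$. Differentiation of (4) gives

$$\Omega=-b\sum_\nu\omega_\nu'P_\nu-i(B^{-1}\Pi B-\Pi),\qquad \Pi=\sum_\nu P_\nu'P_\nu .$$

The terms containing $\Pi$ cancel in (11), because $B\mu B^{-1}=\mu$. Hence $\mu_\nu=\mathrm{tr}(P_\nu\mu)$ solves the Liouville equation

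$$\partial_u\mu_\nu+(\eta+sK)\,\partial_\theta\mu_\nu-\omega_\nu'\,\partial_K\mu_\nu=0,$$

with initial density $\rho_\nu(\theta)$ on the line $K=0$. The solution is unique, and its characteristics are (5). The limit is therefore independent of the subsequence. The last few kicks, fewer than $b$, do not affect it, and the second moment converges by (9). This proves (i).

The ensemble average requires bounds that are uniform in $\xi$. At $\epsilon=0$ we measure the spreading in momentum by

$$\Lambda_\xi(T,y)=\max_{0\le n\le T}\ \max_{|\mathrm{Im}\,z|\le y}\ln\|A_n(z)\|,\qquad L_\xi(T)=\min\{L\ge1/y_0:\ \Lambda_\xi(T,1/L)\le1\}.\tag{12}$$

The function $\Lambda$ is subadditive in $T$. It is convex in $y$ by the three-lines theorem, and it vanishes at $y=0$. Consequently $L_\xi$ is nondecreasing and subadditive, $L_\xi(T)\le CT$, and $L_\xi(T)\le\max\{1,\Lambda_\xi(T,y)\}/y$. Cauchy's estimate gives $\|A_n^{(i)}\|\le e\,i!\,L_\xi(T)^i$ on the real axis for $n\le T$. The inverses obey the same bounds, since $A_n(z)^{-1}=A_n(\bar z)^\dagger$.

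Two properties of $L$ will be used repeatedly. The first is stability under a change of $\xi$:

$$L_{\xi+\delta}(T)\le2L+30\,T|\delta|L^2,\qquad L=L_\xi(T).\tag{13}$$

Indeed, with $z_j=z-j\delta$, the product of length $n$ at $\xi+\delta$ is expressed through those at $\xi$ as

$$\prod_{j=1}^{n-1}\big[A_j(z_{j-1})A_j(z_j)^{-1}\big]\;A_n(z_{n-1}).$$

For $|\mathrm{Im}\,z|\le1/(2L)$, Cauchy's estimate bounds each bracket by $1+2e^2L|\delta|$. Thus $\Lambda_{\xi+\delta}(T,1/(2L))\le1+15TL|\delta|$, and (13) follows.

The second property concerns a resonant $\xi_0$ of denominator $b$. If $by\ge2$ and $\Lambda_{\xi_0}(b,y)\le by/4$ for some $y\le y_0$, then

$$L_{\xi_0}(T)\le C_q\big(L_{\xi_0}(b)+1/y\big)\ln(2T/b),\qquad b\le T\le e^{by/4}.\tag{14}$$

The coefficients of the characteristic polynomial of $B(z)$ are bounded by $2^qe^{qby/4}$ for $|\mathrm{Im}\,z|\le y$. They contain only harmonics that are multiples of $qb$. For $|\mathrm{Im}\,z|\le y/2$ they therefore differ from their values at $z=0$ by at most $C_qe^{-qby/4}$. Since $B(0)$ is unitary, the spectral radius of $B(z)$ in this strip is at most $\varrho=1+C_qe^{-by/4}$. Schur triangularization gives

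$$\|B^m\|\le C_q\big(m\max\{1,\|B\|\}\big)^{q-1}\varrho^m .$$

For $|\mathrm{Im}\,z|\le(L_{\xi_0}(b)+2/y)^{-1}$, all products of length at most $b$ have norm at most $e$. Hence $\ln\|A_n(z)\|\le C_q\ln(2T/b)$ there for $n\le T$, which is (14).

We next show that $v(\xi)<2$ implies regularity. Suppose first that $\xi$ is resonant. The trace norm of a matrix is at least that of its block-diagonal part. Applied to $(B^m)'$, this gives

$$\Big\langle\sum_\nu\mathrm{rank}P_\nu\,|\omega_\nu'|\Big\rangle\le qv.$$

As $\theta$ advances by $2\pi/(qb)$, the eigenvalues of $B$ therefore travel a total length of at most $2\pi v$. They return to their initial positions up to a permutation. Their total winding is zero, because $\det B$ has a periodic logarithm. Almost every point that they visit is thus visited at least twice. They cover a set of measure at most $\pi v<2\pi$, and a logarithm with its cut in the remaining gap provides $H$.

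For nonresonant $\xi$ we prove the stronger implication

$$v(\xi)<2\ \Longrightarrow\ L_\xi(T)=o(T),\tag{15}$$

which in turn gives $v(\xi)=0$. Choose $T$ and $\lambda<1$ such that $\Omega_T=-iA_T^{-1}A_T'$ satisfies $\langle\mathrm{tr}|\Omega_T|\rangle<2\lambda qT$. Every exterior power obeys

$$\ln\|\wedge^lA_T(\theta+iy)\|\le\tfrac12\big(|y|\,\mathrm{tr}|\Omega_T|-y\,\mathrm{tr}\,\Omega_T\big)+O(y^2),$$

and $\langle\mathrm{tr}\,\Omega_T\rangle=0$. Fix a small $y_1>0$. Birkhoff averages under the irrational rotation by $T\xi$ converge uniformly. Hence for some $n$ we have $\ln\|\wedge^lA_n(\theta\pm iy_1)\|<\lambda qny_1$ for all $\theta$ and $l$.

This inequality persists at resonant values $\xi_0$ close to $\xi$, whose denominators $b$ tend to infinity as $\xi_0\to\xi$. The characteristic coefficients of their matrices $B(z)$ are then at most $Ce^{\lambda qby_1}$ for $|\mathrm{Im}\,z|\le y_1$, with $C$ independent of $b$. Having period $2\pi/(qb)$, they are bounded independently of $b$ for $|\mathrm{Im}\,z|\le y_2=(1-\lambda)y_1/2$. The same is then true of the spectral radius. So the top Lyapunov exponent of $A(\cdot\pm iy_2)$ at $\xi_0$ is at most $C/b$.

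We now invoke two known theorems. The Lyapunov exponents of an analytic one-frequency matrix cocycle are continuous in the frequency at every irrational frequency [14, Theorem 1.5]. For a continuous cocycle over an irrational rotation, $\limsup n^{-1}\max_\theta\ln\|A_n\|$ is at most the top exponent [15]. Together they give $\Lambda_\xi(T,y_2)=o(T)$, which proves (15).

The regularity claims in (iii) follow. For $q=1$ we may take $H=\sum_{j<b}V(\theta-j\xi_0)$ at resonant points, and $v=0$ elsewhere by equidistribution. For $q\ge2$ and $V=k\cos\theta$, the matrix $iA_2'A_2^{-1}$ is unitarily equivalent to $\mathcal V'(\theta)+G\mathcal V'(\theta-\xi)G^\dagger$. Because $|G_{ij}|^2=1/q$, the cross term in the trace of its square is proportional to $\mathrm{tr}\,\mathcal V'(\theta)\,\mathrm{tr}\,\mathcal V'(\theta-\xi)$, which vanishes. Therefore $q^{-1}\langle\mathrm{tr}|A_2'|^2\rangle=k^2$. By (7) and the Schwarz inequality, $v\le k/2$, and this is less than 2 when $k<4$.

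Near a fixed regular resonant $\xi_0$, the momentum performs Bloch oscillations. For each $n$ and small $\delta\neq0$,

$$L_{\xi_0+\delta}(T)\le C_{n,\xi_0}\big(|\delta|^{-1}+T|\delta|^n\big).\tag{16}$$

To see this, let $B_\delta=A_bS^{-a}$, with $A_b$ taken at $\xi_0+\delta$. By (3),

$$A_{mb}(z)S^{-am}=B_\delta(z)B_\delta(z-b\delta)\cdots B_\delta(z-(m-1)b\delta).$$

The differential of the exponential map is invertible at $-iH(\theta)$, since the eigenvalues of $H$ are less than $2\pi$ apart. In particular $H$ is analytic. Put $H_\delta=H+\delta H_1+\dots+\delta^nH_n$, and solve $b\delta Z'=-iH_\delta Z$ with $Z(0)=1$. Then $Z(z)Z(z-b\delta)^{-1}$ is the propagator of $H_\delta(z-(1-u)b\delta)$ over $0\le u\le1$. It is analytic in $\delta$ and equals $B(z)$ at $\delta=0$.

In its expansion, $H_j$ first appears at order $\delta^j$, through the invertible differential. We can therefore choose periodic analytic $H_1,\dots,H_n$ in turn so as to match $B_\delta$ up to $O(\delta^{n+1})$. They are Hermitian on the real axis, because the leading discrepancy between two unitary families is tangent to the unitary group. Thus $Z$ is unitary on the real axis, and $Z^{\pm1}$ are bounded for $|\mathrm{Im}\,z|\le|\delta|$ by Gronwall's inequality. In that strip $Z(z)^{-1}B_\delta(z)Z(z-b\delta)=1+O(\delta^{n+1})$. Multiplying these factors gives $\Lambda(T,|\delta|)\le C_{n,\xi_0}(1+T|\delta|^{n+1})$, which implies (16).

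We turn to (ii). By (13), (15) and (16), $v<2$ in a punctured neighborhood of each regular point, so the regular set is open. Let $\Xi$ be a compact neighborhood of the support of $w$ consisting of regular points. Let $Q\ge8$ be a constant, to be fixed below in terms of $q$ alone.

By (13), (15) and subadditivity, each nonresonant point of $\Xi$ has a neighborhood on which $L_\xi(T)\le\mathrm{const}+T/(2Q)$. Near each resonant point we have (16). Compactness then yields a finite nonempty set $\mathcal F\subset\Xi$ of resonant points such that, for $\xi\in\Xi$ at distance $d(\xi)>0$ from $\mathcal F$,

$$L_\xi(T)\le\frac C{d}+\frac T{2Q},\qquad L_\xi(T)\le C_n\Big(\frac1d+Td^{\,n}\Big)\quad\text{for every }n.\tag{17}$$

Away from $\mathcal F$, the second bound is just $L_\xi(T)\le CT$.

The first bound makes (14) applicable. With $T_0=\lceil2QC/d\rceil$ it gives $L_\xi(T_0)\le T_0/Q$. So for $y=Q/T_0$ and $b\ge T_0$ we have $\Lambda_\xi(b,y)\le\lceil b/T_0\rceil\le by/4$. For resonant $\xi_0\in\Xi$ with large denominator $b$ and $d(\xi_0)\ge b^{-1/2}$, it follows that

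$$L_{\xi_0}(T)\le C_q\Big(L_{\xi_0}(b)+\frac C{d(\xi_0)}\Big)\ln\frac{2T}b,\qquad b\le T\le e^{c\sqrt b}.\tag{18}$$

We now divide the ensemble in two. Let $\kappa\le1/20$ be a positive absolute constant, specified below. The *resonant windows* are the intervals $|\xi-\xi_0|\le t^{-2/5}$ around the resonant points with $b\le t^\kappa$. They are disjoint for large $t$. For $\xi$ in the support of $w$ and outside the windows, we claim that

$$L_\xi(t)\le Ct^{9/20}.\tag{19}$$

Such a $\xi$ has $d\ge t^{-2/5}$. If $d\le t^{-\kappa/3}$, the claim follows from the second bound in (17) with $n\ge3/\kappa$. Otherwise put

$$T_1=2\pi Qt^{2/5},\qquad \phi(T)=Q^{-1}\min\{T,\ T_1^{19/20}T^{1/20}\}.$$

We show by induction on $T$ that $L_\xi(T)\le\phi(T)$ for $t^\kappa\le T\le t$. For $T\le T_1$ this follows from the first bound in (17).

For $T>T_1$, Dirichlet's theorem provides a resonant $\xi_0$ with $b\le T/Q$ and $|\xi-\xi_0|\le2\pi Q/(bT)<t^{-2/5}$. Since $\xi$ lies outside the windows, $b>t^\kappa$. The induction hypothesis then gives $L_\xi(b)\le\phi(b)$, and $T|\xi-\xi_0|\phi(b)\le2\pi$. Also $d(\xi_0)\ge\frac12t^{-\kappa/3}\ge b^{-1/2}$ and $C/d(\xi_0)\le\phi(b)$. Use (13) to pass to $\xi_0$ at time $b$, then (18) to reach time $T$, and then (13) to return to $\xi$. The result is

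$$L_\xi(T)\le C_q'\,\phi(b)\ln^2(2T/b),$$

where $C_q'$ depends only on $q$, and in particular not on $Q$. We fix $Q$ so that $C_q'\ln^2(2x)\le x^{1/20}$ for all $x\ge Q$. Then $L_\xi(T)\le\phi(b)(T/b)^{1/20}\le\phi(T)$. This closes the induction and proves (19).

The detuning does not spoil this bound. Let $\ell=Ct^{9/20}$ and $\|\Psi\|_{(j)}=\|(1+|N|/\ell)^j\Psi\|$. Write $U=U_0(1+\Delta)$ with $\Delta=e^{-i\epsilon N^2/2}-1$. By (19) and Cauchy's estimates, $\|U_0^n\Psi\|_{(j)}\le C_j\|\Psi\|_{(j)}$ for $n\le t$. Moreover $\|\Delta\Psi\|_{(j)}\le|\epsilon|\ell^2\|\Psi\|_{(j+2)}$. Iterate ten times the identity

$$U^t=U_0^t+\sum_{n<t}U^{t-1-n}U_0\Delta U_0^n .$$

Each factor $\Delta$, summed over its position, costs $Ct|\epsilon|\ell^2\le Ct^{-1/10}$. The terms containing only $U_0$ contribute at most $C\ell$ to $M$. In the remainder, a power of $U$ stands to the left of ten factors $\Delta$, so by (9) its contribution is at most $Ct\cdot t^{-1}$. Hence $M\le Ct^{9/20}$, and the atoms outside the windows contribute $O(t^{9/10})$ to $E$.

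Inside the windows we first bound the bands. Every resonant $\xi_0\in\Xi$ satisfies

$$L_{\xi_0}(b^6)\le Cb^2,\qquad |\omega_\nu'|\le Cb^{-4}.\tag{20}$$

Only large $b$ needs proof, and then $d(\xi_0)\ge c/b$. If $d\le b^{-1/2}$ we use (17) with $n=12$, and otherwise we use (18). This gives the first inequality. For $T=b^6$ it implies $\|\Omega\|\le Cb^2$. The diagonal blocks of $\Omega$ are $-T\omega_\nu'P_\nu$, which gives the second.

For large $b$, by (20), the eigenvalues of $B$ sweep at most $q$ arcs of total length at most $Cb^{-4}$. They leave a gap of length at least $\pi/q$. The finitely many remaining points are regular by assumption. We may therefore always choose $H$ with $\|H\|\le C$ and with eigenvalues at most $2\pi-c$ apart. By the Cauchy formula for the logarithm, its derivatives of any fixed order are bounded by a constant times a fixed power of $b$.

We claim that in the window around $\xi_0$, with $\delta=\xi-\xi_0$ and an absolute constant $\gamma'$,

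$$M\le C\min\{tb^{-4},|\delta|^{-1}\}+Cb^{\gamma'}(1+t|\delta|).\tag{21}$$

For the first alternative, take $T=b^6$ in (10), so that $W^{-1}NW=N+\Omega+\mathcal O(\sigma)$. Summing over at most $t/T$ blocks, with $\|\Omega\|\le Cb^2$, gives the bound. The leftover kicks contribute at most $Cb^6$.

For the second alternative, take $T=b$ and consider $\mathcal E=bf(N)+H+YJ$, with $Y(\theta)$ to be chosen. Write $\mathsf a=[H,\,\cdot\,]$, so that $B^{-1}XB=e^{i\mathsf a}X$. By (10),

$$W^{-1}\mathcal EW-\mathcal E=\big[b\Omega+\mathcal D(H)-(1-e^{i\mathsf a})Y\big]J+\mathcal O(\sigma^2).$$

Differentiation of $B=e^{-iH}$ shows that

$$b\Omega+\mathcal D(H)=\Big(e^{i\mathsf a}-\frac{e^{i\mathsf a}-1}{i\mathsf a}\Big)bH'+\mathsf a\,e^{i\mathsf a}\,\Gamma .$$

Both functions of $\mathsf a$ vanish at zero. After division by $1-e^{i\mathsf a}$ they remain analytic in the disc of radius $2\pi$, and $\|\mathsf a\|\le2\pi-c$. So we can choose $Y$ to cancel the bracket, with derivatives bounded polynomially in $b$. Summing over time gives $\|f(N)W^m\Psi_0\|\le C+Cb^{\gamma'}t\sigma^2$ for $mb\le t$.

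If $t|\delta|$ exceeds a suitable constant, then $|f(N)|\ge|\delta N|/2$ outside the exponentially small tail in (9). Division by $|\delta|$ then gives the second alternative. For smaller $t|\delta|$ it follows from $M\le Ct$. This proves (21).

There are at most $qb$ resonant points of denominator $b$. The square of the last term in (21), integrated over all windows, is therefore at most $Ct^{4/5+\kappa(2\gamma'+2)}$. With $\kappa=1/(20\gamma'+20)$ this is $O(t^{9/10})$. We may thus replace $M$ by the smaller of $M$ and the first term in (21). This changes $\sqrt E$ by $o(\sqrt t)$ and leaves the pointwise limit in (i) unchanged. In the variable $\eta=t\delta$, the new $M^2/t^2$ is dominated by $C\min\{b^{-8},\eta^{-2}\}$, and

$$\sum_b qb\int\min\{b^{-8},\eta^{-2}\}\,d\eta=4q\sum_bb^{-3}<\infty .$$

Dominated convergence now gives (8), and shows that $\Phi$ is finite and continuous. The convergence is uniform for bounded $s$, because (i) allows any sequence with $\epsilon t^2\to s$.

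To find the wings of the peak, put $s=\pm x^2$, so that $x=t\sqrt{|\epsilon|}$. Rescaling time in (5) gives

$$\Phi(\pm x^2)=\frac1{2x}\sum_{\xi_0}w(\xi_0)\Big\langle\sum_\nu\rho_\nu(\theta)\int_{-\infty}^\infty\big(\dot\Theta_\nu(x)-\zeta\big)^2d\zeta\Big\rangle ,\tag{22}$$

where $\ddot\Theta_\nu=\mp\omega_\nu'(\Theta_\nu)$, with initial position $\theta$ and velocity $\zeta$. At a regular point, $b\omega_\nu$ is an eigenvalue of $H$ up to a constant. So $\omega_\nu$ is bounded, hence periodic, and its oscillation $\Delta_\nu$ is at most $Cb^{-4}$ by (20). Conservation of the classical energy bounds the integrand by $C\min\{\Delta_\nu,\Delta_\nu^2/\zeta^2\}$, uniformly in $x$. This bound has integral $C\Delta_\nu^{3/2}$, which is summable over $\xi_0$.

For a nonconstant band, the phase cylinder splits, up to a null set, into finitely many families of periodic orbits. In each family the frequency is analytic in the energy and tends to zero at a separatrix, so it is not constant. By the Riemann–Lebesgue lemma in action-angle variables, each integral in (22) converges as $x\to\infty$ to the integral of the time-averaged integrand. This proves the existence of $c_\pm$ and completes (ii).

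The same formulas show that $\Phi(0)$ and $c_\pm$ are positive as soon as one nonconstant band has nonzero weight. For the cosine, the absence of flat bands at $b=1$ is a theorem of Guarneri [16], but a simpler observation suffices here. At $\xi_0=0$, $\mathrm{tr}\,B$ is a nonzero multiple of $\sum_je^{-ik\cos(\theta+2\pi j/q)}$. This is unbounded as $\theta\to\pi/2-i\infty$, where the term $j=0$ dominates. Hence some band is nonconstant.

Let $D=\mathrm{diag}(e^{2\pi ij/q})$. The matrix $B$ at $\xi_0=2\pi rn/q$ equals, up to a constant phase, $D^{-n}BD^n$ with $B$ taken at $\xi_0=0$. The vectors $D^n\Psi_0$ form an orthonormal basis. So the weights of the nonconstant band at these $q$ points add up to its rank, and they cannot all vanish. This completes (iii).

It remains to construct the example (iv). For $r/q=1/3$, $g(n)$ equals $1$ if $3$ divides $n$, and $e^{2\pi i/3}$ otherwise. Take

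$$\psi(\theta)=\cos9\theta+e^{2\pi i/3}\,h(\theta)\sin9\theta,\qquad h(\theta)=-\cos\theta-\tfrac12\cos2\theta .$$

No harmonic of $h\sin9\theta$ is a multiple of 3, so $g(N)\psi=\bar\psi$. Among the 18 zeros of $\cos9\theta$, $h$ is negative at $\pm10^\circ,\pm30^\circ,\pm50^\circ$ and positive at the other twelve. Hence $\psi$ never vanishes, and it winds $(12-6)/2=3$ times around the origin. The potential

$$V(\theta)=6\theta-2\arg\psi(\theta)$$

is therefore analytic and periodic. At $\xi=\epsilon=0$ it gives $U\psi=e^{-6i\theta}\psi$, so $\omega(\theta)=6\theta$ is a band. Its weight is not zero, since the spinor of $\psi$ has overlap $\cos9\theta$ with $\Psi_0$. In this band $K_\nu=-6$ for all $\eta$ and $s$, so $F_0(\eta,s)$ is bounded below by a positive constant. By (i) and Fatou's lemma, $E/t\to\infty$, which proves (iv).

The law (8) applies directly to a thermal cloud. For Gaussian initial momenta, $w$ is positive and depends on $\tau$ continuously in the uniform norm. When all $\xi$ are regular, (8) with constant $w$ shows that this dependence changes $E$ only by $o(t)$. The same is true of the difference between $E$ and the full kinetic energy, by the triangle inequality.

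For $q=1$ and $V=k\cos\theta$, only $\xi_0=0$ contributes, and its band is $k\cos\theta$. Then (22) is a pendulum average in the variable $t\sqrt{k|\epsilon|}$. The scaling function of [2] approximates it by treating the orbits outside the island as unperturbed. At $\tau=\pi$, the first case beyond [2], the terms with $b=1$ describe motion in the potentials $\pm\arccos[\cos(k\cos\theta)/\sqrt2\,]$. At higher orders, therefore, $k$ changes the shape of the classical potentials as well as their depth.

Our result has two limitations. The limit is taken at fixed $q$ and $V$, and we give no rate of convergence. For cosine kicks with $k\ge4$ and $q\ge2$, we have not determined whether irregular quasimomenta occur. In that range (i) remains unconditional, and Fatou's lemma gives $\liminf E/t\ge\Phi(s)$, but equality is proved only for ensembles supported on regular points.

In conclusion, one-parameter classical scaling extends from the principal quantum resonances to those of every order. The pendulum is replaced by a convergent sum of one-dimensional motions, one for each band at each resonant quasimomentum. For $k<4$, every peak has height of order $t$, width of order $t^{-2}$, and wings that decay as the inverse of $t\sqrt{|\epsilon|}$.

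---

[1] F. M. Izrailev and D. L. Shepelyanskii, Theor. Math. Phys. **43**, 553 (1980).

[2] S. Wimberger, I. Guarneri, and S. Fishman, Phys. Rev. Lett. **92**, 084102 (2004), arXiv:nlin/0302018; Nonlinearity **16**, 1381 (2003).

[3] S. Wimberger, M. Sadgrove, S. Parkins, and R. Leonhardt, Phys. Rev. A **71**, 053404 (2005).

[4] C. Ryu *et al.*, Phys. Rev. Lett. **96**, 160403 (2006); J. F. Kanem *et al.*, Phys. Rev. Lett. **98**, 083004 (2007).

[5] G. Benenti, G. Casati, J. Gong, and Z. Zou, arXiv:2604.12316.

[6] I. Guarneri and L. Rebuzzini, Phys. Rev. Lett. **100**, 234103 (2008).

[7] Z. Zou and J. Wang, arXiv:2401.15823.

[8] L. Rebuzzini, I. Guarneri, and R. Artuso, arXiv:0811.1156; see also H. Wang, J. Wang, I. Guarneri, G. Casati, and J. Gong, arXiv:1308.3527.

[9] I. Dana and D. L. Dorofeev, Phys. Rev. E **73**, 026206 (2006).

[10] A. Avila, Acta Math. **215**, 1 (2015); arXiv:1006.0704.

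[11] R. Krikorian, Ann. Math. **154**, 269 (2001); N. Karaliolios, arXiv:1505.04562; X. Hou, Y. Pan, and Q. Zhou, arXiv:2311.17537.

[12] T. Kato, *Perturbation Theory for Linear Operators* (Springer, Berlin, 1966), Chap. II, Theorem 1.10.

[13] P. Gérard, P. A. Markowich, N. J. Mauser, and F. Poupaud, Commun. Pure Appl. Math. **50**, 323 (1997).

[14] A. Avila, S. Jitomirskaya, and C. Sadel, J. Eur. Math. Soc. **16**, 1915 (2014), arXiv:1306.1605.

[15] A. Furman, Ann. Inst. H. Poincaré Probab. Statist. **33**, 797 (1997).
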